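\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notations}{Notations and conventions}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\thh}{{T\kern -1pt H\kern -1pt H}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\holim}{\operatornamewithlimits{holim}}
\renewcommand{\:}{\colon}

\begin{document}
\title{The Segal conjecture and canonical vanishing}
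\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 55P43}

\begin{abstract}
Let $B$ be a connective associative ring spectrum whose smash product with
a finite complex of type $n+1$ is bounded. We prove that the Segal
conjecture for $\thh(B)$ implies canonical vanishing, and hence the
Lichtenbaum--Quillen property for $TR(B)$ and $TC(B)$. For commutative $B$
the boundedness hypothesis is necessary. We also show that canonical
vanishing does not imply the Segal conjecture. This settles a question of
Hahn and Wilson.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine the relation between the two conditions on
topological Hochschild homology that enter the trace method proofs of
higher Lichtenbaum--Quillen theorems. Fix a prime $p$. By a \emph{complex}
we mean a non-zero finite $p$-local spectrum of type at least~$1$. For
$n\ge0$, we say that a spectrum $X$ has \emph{complexity $\le n$} if
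$F\wedge X$ is bounded above for a complex $F$ of type $n+1$. Every
spectrum of fp-type $n$ in the sense of \cite{MR99} has this property, but
we do not ask that any homotopy group be finite.

Let $X$ be a bounded below cyclotomic spectrum and let $V$ be a complex. We
say that $X$ satisfies the \emph{Segal conjecture modulo $V$} if the fiber
of the Frobenius map
\begin{equation*}
\varphi \: V\wedge X \to V\wedge X^{tC_p}
\end{equation*}
is bounded above. We say that it satisfies \emph{canonical vanishing modulo
$V$} if there is an integer $d$ such that
\begin{equation*}
\tau_{\ge d}\bigl((V\wedge X)^{hG}\bigr) \to (V\wedge X)^{hG}
\xrightarrow{\can} (V\wedge X)^{tG}
\end{equation*}
is null-homotopic for $G=S^1$ and for $G=C_{p^k}$, for all $k\ge0$.

Hahn and Wilson proved both statements for $\thh(BP\langle n\rangle)$, by
separate arguments, and deduced the Lichtenbaum--Quillen property from
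their conjunction \cite{HW22}. Among the open questions in their
introduction, they ask which ring spectra satisfy each condition, and they
suggest that either one might hold without the other. The first condition
mentions only the Frobenius map, and the second only the circle action.
Nevertheless, at finite complexity the first implies the second. Our main
result is the following special case of Theorem~\ref{thm:modules}.

\begin{theorem}\label{thm:main}
Let $B$ be a connective $p$-local $E_1$ ring spectrum of complexity
$\le n$. Suppose that $\thh(B)$ satisfies the Segal conjecture modulo one
complex, of any type. Then, for every complex $V$ of type $\ge n+2$, the
cyclotomic spectrum $\thh(B)$ satisfies canonical vanishing modulo $V$, and
the spectra $V\wedge TR(B)$ and $V\wedge TC(B)$ are bounded.
\end{theorem}

Boundedness of $V\wedge TR(B)$ is the height $n$ Lichtenbaum--Quillen
property of \cite{BHLS}, and boundedness of $V\wedge TC(B)$ is the subject
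of \cite[Question~1.2]{AKHW}. The former is known to imply the Segal
conjecture, so the two are equivalent for all $B$ of complexity $\le n$.

In the commutative case the hypothesis on complexity is exactly what is
needed. The next result is restated and proved as
Theorem~\ref{thm:commutative}.

\begin{theorem}\label{thm:intro-comm}
Let $B$ be a connective $p$-local $E_\infty$ ring spectrum such that
$\thh(B)$ satisfies the Segal conjecture modulo some complex. Then $\thh(B)$
satisfies canonical vanishing modulo some complex if and only if $B$ has
finite complexity.
\end{theorem}

For instance, $MU$ satisfies the Segal conjecture \cite{LNR11}, but does not
satisfy canonical vanishing modulo any complex. In the other direction, the
expectation of Hahn and Wilson is correct; see Theorem~\ref{thm:example}.

\begin{theorem}\label{thm:intro-ex}
There is a commutative $\F_p$-algebra $B$ such that $\thh(B)$ satisfies
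canonical vanishing modulo every complex of type $\ge2$, but does not
satisfy the Segal conjecture modulo any complex.
\end{theorem}

This ring is not Noetherian, and we do not decide whether there is an
example of finite fp-type.

The closest earlier result is due to Mathew and is recorded in
\cite[\S3.3]{HW22}. It derives Lichtenbaum--Quillen statements from the
Segal conjecture when $B$ is an algebra over one of the $E_3$ forms of
$BP\langle n\rangle$, using the Hahn--Wilson theorem for the base. Without
such a base, the Lichtenbaum--Quillen property was established for
connective Morava $K$-theory in \cite{AKHW}, and for $E_1$ $MU$-algebra
forms of $BP\langle n\rangle$ in \cite{AK26}, by computing syntomic
cohomology. Periodicity classes in cyclotomic ring spectra that are already
known to be bounded are studied in \cite[\S2]{BHLS}. Theorem~\ref{thm:main}
requires no complex orientation and no commutativity, and the base ring
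used in its proof need not satisfy either of the two conditions.

Our method comes from the computation of $K(\ell/p)$ by Ausoni and Rognes
\cite{AR12}. Since $\thh(\ell/p)$ has no product, they treat it as a module
over $\thh(\ell)$. They produce homotopy classes as comodule primitives, and
identify the classes by mapping to $\thh(\Z/p)$. There the suspension
operator satisfies $\sigma\epsilon_0=\mu_0$ and $\sigma\epsilon_1=\mu_0^p$,
and the Frobenius map inverts $\mu_0$. We follow the same steps with $\ell$
replaced by a connective version $\Lambda$ of the center of $B$, and with the
Smith--Toda complex $V(1)$ replaced by a complex $W$ built from those of
Mitchell \cite{Mit85}. We cannot compute $\thh(\Lambda)$, but a single class
suffices. We find a class $\epsilon$ in the homotopy of
$\Lambda\wedge\End(W)$ such that the Frobenius map inverts
$\mu=\sigma\epsilon$. The Segal conjecture then says that multiplication by
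$\mu$ has bounded cofiber. Since $\mu$ is in the image of $\sigma$, this
multiplication is zero on every Tate construction, and canonical vanishing
follows.

The base ring $\Lambda$ is constructed in Section~\ref{sec:base}. In
Section~\ref{sec:thh} we find the class $\epsilon$ for $\Z/p$, and in
Section~\ref{sec:lift} we lift it to $\Lambda$. Section~\ref{sec:tate} shows
that the Frobenius map inverts $\mu$, and Section~\ref{sec:higher} deduces
canonical vanishing modulo $W$. In Section~\ref{sec:tc} we lower the type of
the complex and treat the commutative case. The counterexample is given in
Section~\ref{sec:example}.

\begin{notations}
The prime $p$ may be even or odd. Spectra are $p$-local, and $TR$ and $TC$
are $p$-typical and $p$-completed. A cyclotomic spectrum is a spectrum $X$
with $S^1$-action, together with an equivariant map
$\varphi\: X\to X^{tC_p}$, as in \cite{NS18}. Complexes carry the trivial
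action. We write $H=H\Z/p$, and $H_*$, $H^*$ for mod $p$ homology and
cohomology. The Steenrod algebra is $\A$, its Milnor primitives are $Q_i$,
and $\A(m)$ is its usual finite sub Hopf algebra, containing
$Q_0,\dots,Q_m$. Polynomial and exterior algebras over $\F_p$ are written
$P(-)$ and $E(-)$. For a finite spectrum $W$, $\End(W)=DW\wedge W$ is its
endomorphism ring spectrum. We write $T(j)$ for the telescope of a
$v_j$-self map of a type $j$ complex, and choose it to be a ring spectrum.
By the thick subcategory theorem \cite{HS98}, if $V\wedge X$ is bounded
above for one complex $V$, then the same holds for all complexes of at least
that type. We use this freely.
\end{notations}

\section{Base rings}\label{sec:base}

We begin by recalling how the two conditions are related to $TR$.

\begin{proposition}[Hahn--Wilson {\cite[\S3.3]{HW22}}]\label{prop:hw}
Let $X$ be a bounded below cyclotomic spectrum and $V$ a complex. Then
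$V\wedge TR(X)$ is bounded above if and only if $X$ satisfies both the Segal
conjecture and canonical vanishing modulo $V$.
\end{proposition}

For the `only if' part, which builds on \cite{AN21}, we refer to
\cite{HW22}. The `if' part can be seen as follows. Let $Y=V\wedge X$. By
\cite[Lem.~II.4.1, Th.~II.4.10]{NS18} there are equivalences
$Y^{tC_{p^k}}\simeq(Y^{tC_p})^{hC_{p^{k-1}}}$ and a fiber sequence
\begin{equation}\label{eq:tr}
TR(Y)\to\prod_{k\ge0}Y^{hC_{p^k}}\to\prod_{k\ge1}Y^{tC_{p^k}}\,,
\end{equation}
where the second map takes $(x_k)$ to $(\can(x_k)-\varphi(x_{k-1}))$. In all
degrees above a bound that is independent of $k$, the maps $\can$ are zero
and the maps induced by $\varphi$ are bijective. Hence $TR(Y)$ is bounded
above.

\begin{definition}
A \emph{base ring} of complexity $\le n$ is a connective $E_2$ ring spectrum
$\Lambda$ of complexity $\le n$, with $\pi_0\Lambda=\Z_{(p)}$. We write
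$\pi\:\Lambda\to H$ for its zeroth Postnikov section, followed by reduction
modulo $p$.
\end{definition}

\begin{lemma}\label{lem:base}
\textup{(a)} Let $2\le k\le\infty$. Every $E_k$ ring spectrum $\Lambda'$ of
complexity $\le n$ receives an $E_k$ ring map from an $E_k$ base ring of
complexity $\le n$.

\textup{(b)} Every connective $E_1$ ring spectrum $B$ of complexity $\le n$
is an algebra over a base ring of complexity $\le n$.
\end{lemma}

\begin{proof}
For (a), let $\Lambda$ be the pullback of
$\tau_{\ge0}\Lambda'\to H\pi_0\Lambda'\leftarrow H\Z_{(p)}$. The fiber of
$\Lambda\to\Lambda'$ is bounded above, so $\Lambda$ has complexity $\le n$.

For (b), let $\Lambda'=F_{B\wedge B^{op}}(B,B)$ be the center of $B$. It is
an $E_2$ ring spectrum, and $B$ is a module over it in the category of $E_1$
ring spectra \cite[\S5.3.1]{HA}. For $F$ of type $n+1$ we have
\begin{equation*}
F\wedge\Lambda'\simeq F_{B\wedge B^{op}}(B,F\wedge B)\,.
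\end{equation*}
This is bounded above, because $B$ and $B\wedge B^{op}$ are connective and
$F\wedge B$ is bounded above. Now apply (a).
\end{proof}

The functor $\thh$ from $E_1$ ring spectra to cyclotomic spectra is
symmetric monoidal \cite[\S IV.2]{NS18}. In the situation of (b),
$\thh(\Lambda)$ is therefore an $E_1$ algebra in cyclotomic spectra, and
$\thh(B)$ is a module over it. We call any such module a \emph{cyclotomic
$\thh(\Lambda)$-module}. From now on this is the only structure on
$\thh(B)$ that we need.

\section{Topological Hochschild homology of $\Z/p$}\label{sec:thh}

Let $S^\lambda$ be the one-point compactification of the standard complex
representation of $S^1$. There is an equivariant cofiber sequence
\begin{equation}\label{eq:euler}
\Sigma^{-1}S^\lambda\to S^1_+\to S^0\,.
\end{equation}
If $Y$ is a spectrum with $S^1$-action, then each class $y\in\pi_eY$ extends
to an equivariant map $\Sigma^eS^1_+\to Y$. The composite
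\begin{equation}\label{eq:sigma}
\Sigma^{e-1}S^\lambda\to\Sigma^eS^1_+\to Y
\end{equation}
is equivariant, and its underlying homotopy class is the suspension
$\sigma y\in\pi_{e+1}Y$. If the action on $Y$ is trivial, then the second map
factors through $\Sigma^eS^0$, so that $\sigma y=0$.

By B\"okstedt's theorem, $\pi_*\thh(\Z/p)=P(\mu_0)$ with $|\mu_0|=2$. The
Frobenius map takes $\mu_0$ to a unit in $\pi_*\thh(\Z/p)^{tC_p}$
\cite{HM97}, \cite[\S IV.4]{NS18}. The inclusion $H\to\thh(\Z/p)$ of
$0$-simplices gives an identification
\begin{equation*}
\pi_*(\thh(\Z/p)\wedge U)\cong P(\mu_0)\otimes H_*(U)
\end{equation*}
for each finite spectrum $U$, which is multiplicative if $U$ is a ring
spectrum. We let $\A$ act on $H_*(U)=\pi_*(H\wedge U)$ through the factor
$H$, so that $Q_i$ lowers degree by $2p^i-1$.

\begin{lemma}\label{lem:sigma}
For $x\in H_*(U)$ we have
\begin{equation*}
\sigma x=\sum_{i\ge0}\pm\,\mu_0^{p^i}\cdot Q_ix
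\end{equation*}
in $\pi_*(\thh(\Z/p)\wedge U)$.
\end{lemma}

\begin{proof}
The map $\sigma\:\Sigma H\to\thh(\Z/p)\simeq\bigvee_{k\ge0}\Sigma^{2k}H$ has
components $\theta_k\in\A$ of degree $2k-1$, and
$\sigma x=\sum_k\mu_0^k\cdot\theta_kx$. We identify $\theta_k$ by evaluating
it on the dual Steenrod algebra $\A_*$. In what follows, $\bar\tau_i$ should
be read as $\bar\xi_{i+1}$ when $p=2$.

We have $H_*(\thh(\Z/p))=\A_*\otimes P(\sigma\bar\tau_0)$, the operator
$\sigma$ acts as a derivation, and
$\sigma\bar\tau_i=(\sigma\bar\tau_0)^{p^i}$; see \cite[\S5]{AnR05}. The
module action $H\wedge\thh(\Z/p)\to\thh(\Z/p)$ induces a ring homomorphism
$r\:H_*(\thh(\Z/p))\to P(\mu_0)$. It is zero on the elements of positive
degree in $\A_*$, and we normalize $\mu_0$ so that
$r(\sigma\bar\tau_0)=\mu_0$. For $a\in\A_*$, the coefficient of $\mu_0^k$ in
$r(\sigma a)$ is $\pm\langle\theta_k,a\rangle$. Now $r\sigma$ is zero on
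decomposables and on classes of even degree, and it takes $\bar\tau_i$ to
$\mu_0^{p^i}$. Hence $\theta_k=\pm Q_i$ if $k=p^i$, and $\theta_k=0$ if $k$
is not a power of $p$.
\end{proof}

Mitchell \cite{Mit85} proved that for every $m\ge0$ there is a non-zero
finite $p$-local spectrum whose cohomology is free over $\A(m+1)$. We fix
one, and call it $W_m$.

\begin{proposition}\label{prop:x}
There is a class $x_m\in H_*(\End(W_m))$ of degree $2p^{m+1}-1$ that is
annihilated by the augmentation ideal of $\A(m)$ and satisfies
\begin{equation*}
\sigma x_m=\pm\mu_0^{p^{m+1}}(1+\nu)
\end{equation*}
in the ring $\pi_*(\thh(\Z/p)\wedge\End(W_m))$, with $\nu$ nilpotent.
\end{proposition}

\begin{proof}
By Milnor's commutation formulas \cite{Mi58}, $Q_{m+1}$ commutes with
$\A(m)$ in the graded sense. Together they generate a sub Hopf algebra
$E(Q_{m+1})\otimes\A(m)$ of $\A(m+1)$, over which $\A(m+1)$ is free. The dual
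of a finite free module over a finite Hopf algebra is free. So we can write
\begin{equation*}
H_*(W_m)\cong E(Q_{m+1})\otimes L\,,
\end{equation*}
where $L$ is a free $\A(m)$-module. Define
$x_m\in\End(H_*(W_m))=H_*(\End(W_m))$ by
\begin{equation*}
x_m(Q_{m+1}\otimes l)=1\otimes l\,,\qquad x_m(1\otimes l)=0\,.
\end{equation*}
This endomorphism is $\A(m)$-linear, which means that the augmentation ideal
of $\A(m)$ annihilates it. In particular, $Q_ix_m=0$ for $i\le m$. Each $Q_i$
acts on endomorphisms by the graded commutator, so $Q_{m+1}x_m=1$.
Lemma~\ref{lem:sigma} now gives the stated formula, with
\begin{equation*}
\nu=\sum_{i>m+1}\pm\,\mu_0^{p^i-p^{m+1}}\cdot Q_ix_m\,.
\end{equation*}
For $i>m+1$, the endomorphism $Q_ix_m$ has negative degree
$2p^{m+1}-2p^i$. Since $\mu_0$ is central and $H_*(W_m)$ is finite, $\nu$ is
nilpotent.
\end{proof}

\section{Passage to the base ring}\label{sec:lift}

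In this section and the next two, $\Lambda$ is a base ring and $F$ is a
complex such that $F\wedge\Lambda$ is bounded above. We lift the class $x_m$
along $\pi\:\Lambda\to H$, for $m$ large. The argument uses the theory of
finitely presented cohomology from \cite{MR99}.

\begin{lemma}\label{lem:lift}
There is an integer $m\ge0$ with the following property. Let $U$ be a finite
spectrum with $\A(m)$-free cohomology, and let $x\in H_*(U)$ be annihilated
by the augmentation ideal of $\A(m)$. Then $1\otimes x$ is in the image of
\begin{equation*}
\pi_*(\Lambda\wedge\End(F)\wedge U)\to H_*(\End(F))\otimes H_*(U)\,.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $d$ so that $\Lambda\wedge\End(F)$ has no homotopy above degree $d$,
and let $P=\tau_{\le d}\End(F)$. The unit of $\Lambda$ induces a map
$\End(F)\to\Lambda\wedge\End(F)$, which factors through $P$. Consider the
maps
\begin{equation*}
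\iota\:S\to\End(F)\to P\,,\qquad
f\:P\to\Lambda\wedge\End(F)\to H\wedge\End(F)\,.
\end{equation*}
We view $f$ as a finite sum $\sum_\alpha c_\alpha\otimes g_\alpha$, with
$c_\alpha\in H^*(P)$ and $g_\alpha\in H_*(\End(F))$. The composite $f\iota$
is the unit, so
\begin{equation}\label{eq:unit}
\sum_\alpha\iota^*(c_\alpha)\,g_\alpha=1\,.
\end{equation}

The spectrum $P$ has finitely many non-zero homotopy groups, and each is a
finite $p$-group. It is thus built from finitely many suspensions of $H$.
Since $\A$ is coherent, $H^*(P)$ is a finitely presented $\A$-module. Hence,
for all large $m$,
\begin{equation*}
H^*(P)\cong\A\otimes_{\A(m)}M_m
\end{equation*}
for finite $\A(m)$-submodules $M_m\subset H^*(P)$ that increase with $m$ and
exhaust $H^*(P)$. We choose $m$ so large that $M=M_m$ contains all the
$c_\alpha$.

For $U$ as in the statement, the inclusion of $M\otimes H^*(U)$ induces an
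isomorphism
\begin{equation*}
\A\otimes_{\A(m)}\bigl(M\otimes H^*(U)\bigr)\cong H^*(P\wedge U)\,,
\end{equation*}
and $M\otimes H^*(U)$ is free over $\A(m)$. So $H^*(P\wedge U)$ is free over
$\A$. As the total homotopy of $P\wedge U$ is a finite $p$-group, this
spectrum is a wedge of suspensions of $H$. The Hurewicz homomorphism is
therefore an isomorphism
\begin{equation*}
\pi_*(P\wedge U)\cong\Hom_{\A}(H^*(P\wedge U),\F_p)
\cong\Hom_{\A(m)}(M\otimes H^*(U),\F_p)\,.
\end{equation*}
The functionals $\iota^*\:M\to\F_p$ and $x\:H^*(U)\to\F_p$ are both
$\A(m)$-linear. Let $\tilde x\in\pi_*(P\wedge U)$ correspond to their tensor
product. Since each $c_\alpha$ lies in $M$, the map $f\wedge U$ takes
$\tilde x$ to $\sum_\alpha\iota^*(c_\alpha)g_\alpha\otimes x$, which equals
$1\otimes x$ by \eqref{eq:unit}. The image of $\tilde x$ in
$\pi_*(\Lambda\wedge\End(F)\wedge U)$ is the required lift.
\end{proof}

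The cohomology of $U=\End(W_m)$ is free over $\A(m)$, so the lemma applies to
the class $x_m$ of Proposition~\ref{prop:x}.

\begin{definition}\label{def:mu}
Fix $m$ as in Lemma~\ref{lem:lift}, and let $W=F\wedge W_m$ and
$e=2p^{m+1}-1$. We choose a lift $\epsilon\in\pi_e(\Lambda\wedge\End(W))$ of
$1\otimes x_m$, and use the same name for its image under the inclusion
$\Lambda\to\thh(\Lambda)$ of $0$-simplices. Let
\begin{equation*}
\mu=\sigma\epsilon\in\pi_{e+1}(\thh(\Lambda)\wedge\End(W))\,.
\end{equation*}
\end{definition}

Note that $W$ is a complex whose type is at least that of $F$. By naturality
of $\sigma$ and Proposition~\ref{prop:x}, the image of $\mu$ in
$\pi_*(\thh(\Z/p)\wedge\End(W))$ is
\begin{equation}\label{eq:image}
\pm\mu_0^{p^{m+1}}(1+\nu)\,,
\end{equation}
where $\nu$ is nilpotent.

\section{The $C_p$-Tate construction}\label{sec:tate}

Let $X$ be a $\thh(\Lambda)$-module in spectra with $C_p$-action. Then
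$W\wedge X^{tC_p}$ is a module over the ring spectrum
$\thh(\Lambda)^{tC_p}\wedge\End(W)$, so the class $\varphi(\mu)$ acts on it.

\begin{proposition}\label{prop:invert}
If $X$ is bounded below, then multiplication by $\varphi(\mu)$ is an
equivalence
\begin{equation*}
\Sigma^{e+1}W\wedge X^{tC_p}\to W\wedge X^{tC_p}\,.
\end{equation*}
\end{proposition}

\begin{proof}
Let $C(X)$ be the cofiber of this map. It is an exact functor of $X$.

Suppose first that $X$ is concentrated in one degree, and that its homotopy
group is an $\F_p$-vector space. Since $\thh(\Lambda)$ is connective with
$\pi_0=\Z_{(p)}$, it acts on $X$ through the equivariant ring maps
\begin{equation*}
\thh(\Lambda)\to\thh(\Z/p)\to\tau_{\le0}\thh(\Z/p)=H\,.
\end{equation*}
Thus $\varphi(\mu)$ acts through its image in
$\pi_*(\thh(\Z/p)^{tC_p}\wedge\End(W))$. By \eqref{eq:image} and naturality
of $\varphi$, that image is $\pm\varphi(\mu_0)^{p^{m+1}}(1+\varphi(\nu))$.
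This is a unit, so $C(X)=0$.

In general, each homotopy group of $X/p$ is annihilated by $p^2$, and so is
an extension of two $\F_p$-vector spaces. As $X/p$ is bounded below,
exactness gives $C(\tau_{\le k}(X/p))=0$ for all $k$. By
\cite[Lem.~I.2.6]{NS18},
\begin{equation*}
(X/p)^{tC_p}\simeq\holim_k\,(\tau_{\le k}(X/p))^{tC_p}\,,
\end{equation*}
and smashing with the finite spectrum $W$ commutes with this limit. Hence
$C(X)/p\simeq C(X/p)=0$. A power of $p$ annihilates the identity map of $W$,
so a power of $p$ annihilates $\pi_*C(X)$. It follows that $C(X)=0$.
\end{proof}

\begin{corollary}\label{cor:cofiber}
Let $X$ be a bounded below cyclotomic $\thh(\Lambda)$-module that satisfies
the Segal conjecture modulo $W$. Then the cofiber of
\begin{equation*}
\mu\:\Sigma^{e+1}W\wedge X\to W\wedge X
\end{equation*}
is bounded above.
\end{corollary}

\begin{proof}
The Frobenius map $W\wedge X\to W\wedge X^{tC_p}$ is a map of
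$\thh(\Lambda)\wedge\End(W)$-modules, where $\mu$ acts on the target as
$\varphi(\mu)$. Its fiber $\Phi$ is bounded above. By
Proposition~\ref{prop:invert}, the cofiber of $\mu$ on $W\wedge X$ is
equivalent to the cofiber of $\mu\:\Sigma^{e+1}\Phi\to\Phi$.
\end{proof}

\section{Higher fixed points}\label{sec:higher}

Corollary~\ref{cor:cofiber} concerns only underlying spectra. We now use the
equivariant form \eqref{eq:sigma} of the suspension operator to treat all
subgroups of the circle at once.

\begin{theorem}\label{thm:canW}
Let $X$ be a bounded below cyclotomic $\thh(\Lambda)$-module. If $X$
satisfies the Segal conjecture modulo $W$, then it satisfies canonical
vanishing modulo $W$.
\end{theorem}

\begin{proof}
Let $Y=W\wedge X$. This is a module over $\thh(\Lambda)\wedge\End(W)$ in
spectra with $S^1$-action. We apply \eqref{eq:sigma} to $\epsilon$ and use the
module action, to obtain an equivariant map
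\begin{equation*}
\tilde\mu\:\Sigma^{e-1}S^\lambda\wedge Y\to\Sigma^eS^1_+\wedge Y\to Y\,.
\end{equation*}
Its underlying map is multiplication by $\mu$. Let $q\:Y\to Z$ be the map to
the equivariant cofiber of $\tilde\mu$. By Corollary~\ref{cor:cofiber} there
is an integer $d$ such that $\pi_iZ=0$ for all $i\ge d$.

Let $G$ be $S^1$ or $C_{p^k}$. Then $(S^1_+\wedge Y)^{tG}=0$, because $S^1$ is
a finite free $G$-CW complex. So $\tilde\mu^{tG}$ is null-homotopic, and
$q^{tG}\:Y^{tG}\to Z^{tG}$ admits a retraction $\rho$. Naturality of the
canonical map gives
\begin{equation*}
\can_Y\simeq\rho\circ q^{tG}\circ\can_Y\simeq\rho\circ\can_Z\circ\,q^{hG}\,.
\end{equation*}
Thus $\can_Y$ factors through $Z^{hG}$. This spectrum has no homotopy in
degrees $\ge d$, so every map $\tau_{\ge d}(Y^{hG})\to Z^{hG}$ is
null-homotopic. The integer $d$ does not depend on $G$, which proves the
theorem.
\end{proof}

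\section{Topological cyclic homology}\label{sec:tc}

The type of $W$ may be much larger than $n+2$. To lower it, we use the
following standard observation.

\begin{lemma}\label{lem:descend}
Let $k\ge1$, and let $Z$ be a spectrum with $T(j)\wedge Z=0$ for all
$j\ge k$. If $W\wedge Z$ is bounded above for some complex $W$, then
$V\wedge Z$ is bounded above for every complex $V$ of type $\ge k$.
\end{lemma}

\begin{proof}
We use descending induction on the type $j\ge k$ of $V$. The claim holds when
$j$ is at least the type of $W$. Assume that it holds for type $j+1$, and let
$v$ be a $v_j$-self map of $V$ \cite{HS98}. It has positive degree, and its
cofiber has type $j+1$. So $v$ acts bijectively on $\pi_*(V\wedge Z)$ in all
large degrees. In those degrees $\pi_*(V\wedge Z)$ is isomorphic to
$\pi_*(v^{-1}V\wedge Z)$, which is zero.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $\Lambda$ be a base ring of complexity $\le n$. Every
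$\thh(\Lambda)$-module spectrum is $T(j)$-acyclic for $j\ge n+1$. If $X$ is a
bounded below cyclotomic $\thh(\Lambda)$-module, then $TR(X)$ is
$T(j)$-acyclic for $j\ge n+2$.
\end{lemma}

\begin{proof}
If the unit of a ring spectrum factors through a $T(j)$-acyclic spectrum,
then the ring spectrum and all of its modules are $T(j)$-acyclic.

For $V$ of type $j\ge n+1$ the spectrum $V\wedge\Lambda$ is bounded above, so
$T(j)\wedge\Lambda=0$. The unit of $\thh(\Lambda)$ factors through $\Lambda$,
which gives the first claim.

The purity theorem \cite{LMMT24}, \cite{CMNN24} states that for $j\ge2$ and
any $E_1$ ring spectrum $\Lambda$, the map
\begin{equation*}
K(\Lambda)\to K(L_{T(j-1)\vee T(j)}\Lambda)
\end{equation*}
is a $T(j)$-equivalence. In our case it shows that $T(j)\wedge K(\Lambda)=0$
for $j\ge n+2$. The functor $TR$ is lax monoidal, being the equalizer of lax
monoidal functors displayed in \eqref{eq:tr}. So $TR(X)$ is a module over the
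ring spectrum $TR(\Lambda)$. The unit of the latter factors through the trace
map $K(\Lambda)\to TR(\Lambda)$, which gives the second claim.
\end{proof}

\begin{theorem}\label{thm:modules}
Let $\Lambda$ be a base ring of complexity $\le n$, and let $X$ be a bounded
below cyclotomic $\thh(\Lambda)$-module. The following conditions are
equivalent.
\begin{itemize}
\item[\textup{(a)}] $X$ satisfies the Segal conjecture modulo some complex.
\item[\textup{(b)}] $X$ satisfies the Segal conjecture modulo every complex
of type $\ge n+1$.
\item[\textup{(c)}] $V\wedge TR(X)$ is bounded for every complex $V$ of type
$\ge n+2$.
\end{itemize}
If they hold, then for every complex $V$ of type $\ge n+2$, the spectrum
$V\wedge TC(X)$ is bounded and $X$ satisfies canonical vanishing modulo $V$.
\end{theorem}

\begin{proof}
The fiber of $\varphi\:X\to X^{tC_p}$ is a $\thh(\Lambda)$-module spectrum.
Hence (a) implies (b), by Lemmas~\ref{lem:descend} and~\ref{lem:acyclic}.

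Assume (b). Let $F$ be a complex of type $n+1$, and let $W$ be as in
Definition~\ref{def:mu}. Then $X$ satisfies the Segal conjecture modulo $W$.
It also satisfies canonical vanishing modulo $W$, by Theorem~\ref{thm:canW}.
So $W\wedge TR(X)$ is bounded above, by Proposition~\ref{prop:hw}. By
Lemmas~\ref{lem:descend} and~\ref{lem:acyclic}, the same holds for
$V\wedge TR(X)$ whenever $V$ has type $\ge n+2$. This spectrum is bounded
below because $X$ is, and (c) follows.

Finally, assume (c). Proposition~\ref{prop:hw} gives (a), as well as
canonical vanishing modulo each $V$ of type $\ge n+2$. The spectrum
$V\wedge TC(X)$ is the fiber of a self-map of $V\wedge TR(X)$, so it is
bounded.
\end{proof}

Theorem~\ref{thm:main} is the case $X=\thh(B)$, with $\Lambda$ provided by
Lemma~\ref{lem:base}(b). For a commutative ring spectrum $B$ there is another
source of base rings, since $B$ is an algebra over its own topological cyclic
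homology.

\begin{theorem}\label{thm:commutative}
Let $B$ be a connective $E_\infty$ ring spectrum such that $\thh(B)$
satisfies the Segal conjecture modulo some complex. The following conditions
are equivalent.
\begin{itemize}
\item[\textup{(a)}] $B$ has finite complexity.
\item[\textup{(b)}] $\thh(B)$ satisfies canonical vanishing modulo some
complex.
\item[\textup{(c)}] $TR(B)$ has finite complexity.
\item[\textup{(d)}] $TC(B)$ has finite complexity.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, (a) implies (b). Assume (b), and suppose that
canonical vanishing holds modulo $V$ and the Segal conjecture holds modulo
$V'$. Let $Y=V\wedge\thh(B)$. For each $d$ there is a $d'$, independent of
$G$, such that $\tau_{\ge d'}(V'\wedge Y^{hG})\to V'\wedge Y^{hG}$ lifts to
$V'\wedge\tau_{\ge d}(Y^{hG})$. Hence both conditions hold modulo
$V'\wedge V$, and Proposition~\ref{prop:hw} gives (c). It is clear that (c)
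implies (d).

Assume (d). None of the conditions is changed by $p$-completion, so we may
take $B$ to be $p$-complete. The augmentation $a\:\thh(B)\to B$ is an
$S^1$-equivariant map of $E_\infty$ ring spectra, for the trivial action on
$B$. It gives $E_\infty$ ring maps $TC(B)\to\thh(B)_p\to B$. By
Lemma~\ref{lem:base}(a), $B$ is a commutative algebra over an $E_\infty$ base
ring $\Lambda$ of finite complexity. Choose a complex $F$ of such high type
that $F\wedge\Lambda$ is bounded above and $\thh(B)$ satisfies the Segal
conjecture modulo $F$. Let $W$ and $\mu=\sigma\epsilon$ be as in
Definition~\ref{def:mu}.

By Corollary~\ref{cor:cofiber}, every class of large degree in
$\pi_*(W\wedge\thh(B))$ is a multiple of $\mu$. The augmentation
$\thh(\Lambda)\to\Lambda$ takes $\mu$ to zero, because $\sigma$ vanishes when
the circle action is trivial. By naturality of the augmentation,
\begin{equation*}
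a_*\:\pi_*(W\wedge\thh(B))\to\pi_*(W\wedge B)
\end{equation*}
annihilates all multiples of $\mu$, and hence is zero in large degrees. But
$a_*$ is surjective, since the inclusion of $0$-simplices is a section. So
$W\wedge B$ is bounded above, which proves (a).
\end{proof}

\section{Canonical vanishing without the Segal conjecture}\label{sec:example}

We look for a square-zero extension whose relative topological Hochschild
homology is non-zero and induced from the trivial subgroup. For $i\ge1$, let
\begin{equation*}
A_i=\F_p[x_i^{1/p^\infty}]\,,\qquad N_i=A_i[x_i^{-1}]/A_i\,,
\end{equation*}
and let $A_i\to N_i$ be the $A_i$-linear map that takes $1$ to $x_i^{-1}$.
The tensor product $A=\bigotimes_{i\ge1}A_i$ over $\F_p$ is a perfect ring.
Define $A$-modules
\begin{equation*}
M_k=N_1\otimes\dots\otimes N_k\otimes A_{k+1}\otimes A_{k+2}\otimes\cdots\,,
\qquad M=\colim_kM_k\,,
\end{equation*}
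where the colimit is formed along the maps $A_i\to N_i$.

\begin{lemma}\label{lem:square}
The module $M$ is non-zero, and $M\otimes^{L}_AM=0$.
\end{lemma}

\begin{proof}
The class $x_1^{-1}\otimes\dots\otimes x_k^{-1}\otimes1$ is non-zero in $M_k$,
and maps to the corresponding class in $M_{k+1}$. So $M\ne0$. Since $N_i$ is
$x_i$-power torsion, $A_i[x_i^{-1}]\otimes^L_{A_i}N_i=0$, and therefore
$N_i\otimes^L_{A_i}N_i\simeq\Sigma N_i$. Hence $M_k\otimes^L_AM_k$ is
concentrated in degree $k$. The colimit over $k$ has no homology in any
degree.
\end{proof}

\begin{theorem}\label{thm:example}
Let $B=A\oplus M$ be the trivial square-zero extension. Then $\thh(B)$
satisfies canonical vanishing modulo every complex of type $\ge2$. For every
complex $V$, the Segal conjecture for $\thh(B)$ fails modulo $V$, and
$V\wedge TC(B)$ is unbounded.
\end{theorem}

\begin{proof}
The ring maps $A\to B\to A$ give a splitting of cyclotomic spectra
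$\thh(B)\simeq\thh(A)\vee N$. The weight decomposition for a trivial
square-zero extension \cite{LM12}, \cite[\S4.5]{Ra18} is an $S^1$-equivariant
equivalence
\begin{equation*}
N\simeq\bigvee_{w\ge1}S^1_+\wedge_{C_w}\Sigma^{-1}
\thh\bigl(A;(\Sigma M)^{\otimes^L_Aw}\bigr)\,.
\end{equation*}
By Lemma~\ref{lem:square}, only the summand with $w=1$ is non-zero. Thus
$N\simeq S^1_+\wedge\thh(A;M)$, and $N^{tG}=0$ for $G=S^1$ and for each
$G=C_{p^k}$.

As $A$ is perfect, $\pi_*\thh(A)=A\otimes P(\mu_0)$, and the Frobenius map of
$\thh(A)$ is an isomorphism on homotopy groups in non-negative degrees
\cite[\S6]{BMS19}. The ring $A$ has complexity $\le0$. By
Theorem~\ref{thm:main}, $\thh(A)$ satisfies canonical vanishing modulo every
complex of type $\ge2$. The canonical maps for $N$ have zero target, so the
same holds for $\thh(B)$.

The bimodule $M$ is symmetric, so $\thh(A;M)\simeq\thh(A)\wedge_AM$. For any
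complex $V$ this gives
\begin{equation*}
\pi_*(V\wedge\thh(A;M))\cong H_*(V)\otimes M\otimes P(\mu_0)\,,
\end{equation*}
which is not bounded above. Since $N^{tC_p}=0$, the fiber of the Frobenius
map of $V\wedge\thh(B)$ contains the unbounded spectrum $V\wedge N$ as a
summand. For the same reason $TC(N)\simeq N^{hS^1}\simeq\Sigma\thh(A;M)$, so
$V\wedge TC(B)$ is unbounded as well.
\end{proof}

\begin{thebibliography}{CMNN24}

\bibitem[AK26]{AK26}
G.~Angelini-Knoll, \emph{Syntomic cohomology of truncated Brown--Peterson
spectra}, arXiv:2602.14380.

\bibitem[AKHW24]{AKHW}
G.~Angelini-Knoll, J.~Hahn and D.~Wilson, \emph{Syntomic cohomology of Morava
$K$-theory}, arXiv:2410.07048.

\bibitem[AnR05]{AnR05}
V.~Angeltveit and J.~Rognes, \emph{Hopf algebra structure on topological
Hochschild homology}, Algebr. Geom. Topol. \textbf{5} (2005), 1223--1290.

\bibitem[AN21]{AN21}
B.~Antieau and T.~Nikolaus, \emph{Cartier modules and cyclotomic spectra},
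J. Amer. Math. Soc. \textbf{34} (2021), 1--78.

\bibitem[AR12]{AR12}
Ch.~Ausoni and J.~Rognes, \emph{Algebraic $K$-theory of the first Morava
$K$-theory}, J. Eur. Math. Soc. \textbf{14} (2012), 1041--1079.

\bibitem[BMS19]{BMS19}
B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and
integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019),
199--310.

\bibitem[BHLS23]{BHLS}
R.~Burklund, J.~Hahn, I.~Levy and T.~M.~Schlank, \emph{$K$-theoretic
counterexamples to Ravenel's telescope conjecture}, arXiv:2310.17459.

\bibitem[CMNN24]{CMNN24}
D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent and vanishing in
chromatic algebraic $K$-theory via group actions on ring spectra}, Ann. Sci.
\'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[HW22]{HW22}
J.~Hahn and D.~Wilson, \emph{Redshift and multiplication for truncated
Brown--Peterson spectra}, Ann. of Math. \textbf{196} (2022), 1277--1351.

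\bibitem[HM97]{HM97}
L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over
Witt vectors of perfect fields}, Topology \textbf{36} (1997), 29--101.

\bibitem[HS98]{HS98}
M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory
II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem[LMMT24]{LMMT24}
M.~Land, A.~Mathew, L.~Meier and G.~Tamme, \emph{Purity in chromatically
localized algebraic $K$-theory}, J. Amer. Math. Soc. \textbf{37} (2024),
1011--1040.

\bibitem[LM12]{LM12}
A.~Lindenstrauss and R.~McCarthy, \emph{On the Taylor tower of relative
$K$-theory}, Geom. Topol. \textbf{16} (2012), 685--750.

\bibitem[LNR11]{LNR11}
S.~Lun{\o}e-Nielsen and J.~Rognes, \emph{The Segal conjecture for topological
Hochschild homology of complex cobordism}, J. Topol. \textbf{4} (2011),
591--622.

\bibitem[Lu17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MR99]{MR99}
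M.~Mahowald and C.~Rezk, \emph{Brown--Comenetz duality and the Adams spectral
sequence}, Amer. J. Math. \textbf{121} (1999), 1153--1177.

\bibitem[Mi58]{Mi58}
J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math.
\textbf{67} (1958), 150--171.

\bibitem[Mit85]{Mit85}
S.~A.~Mitchell, \emph{Finite complexes with $A(n)$-free cohomology}, Topology
\textbf{24} (1985), 227--246.

\bibitem[NS18]{NS18}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math.
\textbf{221} (2018), 203--409.

\bibitem[Ra18]{Ra18}
S.~Raskin, \emph{On the Dundas--Goodwillie--McCarthy theorem},
arXiv:1807.06709.

\end{thebibliography}
\end{document}
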